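\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\lda}{\lambda}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{Hessian equations in exterior domains, isolated singularities, and a characterization of ellipsoids}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in dimension $n\ge3$ every locally convex solution of $\sigma_k(\nabla^2u)=1$ outside a ball is asymptotic to a quadratic polynomial, with no growth condition. The same holds for the quotient equations $\sigma_n/\sigma_l=1$. This extends the theorem of Caffarelli and Li for the Monge-Amp\`ere equation to all these operators. We then find all convex solutions of the quotient equations in $\R^n$ with one point removed. They are given by a system of ordinary differential equations and are parametrized by ellipsoids. Finally, we show for every $k$ that the problem $\sigma_k(\nabla^2u)=1$ outside a bounded domain $\om$, $u=|\nabla u|=0$ on $\pa\om$, has a locally convex solution if and only if $\om$ is an ellipsoid. This answers a question of Jin and Xiong.
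\end{abstract}

\tableofcontents

\section{Introduction}

Let $\sigma_k$ denote the $k$-th elementary symmetric function of a vector, or of the eigenvalues of a symmetric matrix, with $\sigma_0=1$. We write $(\lda|i)$ and $(\lda|ij)$ for the vector $\lda$ with the indicated entries deleted. We study the equations
\be\label{eq:k}
\sigma_k(\nabla^2u)=1,\qquad 1\le k\le n,
\ee
and
\be\label{eq:q}
\frac{\sigma_n(\nabla^2v)}{\sigma_l(\nabla^2v)}=1,\qquad 0\le l\le n-1.
\ee
By a \emph{convex solution} we mean a $C^2$ solution whose Hessian is nonnegative in the case of \eqref{eq:k}, and positive definite in the case of \eqref{eq:q}. The Legendre transform exchanges the two equations when $k+l=n$. For $k=n$ and $l=0$ both are the Monge-Amp\`ere equation. Throughout the paper $n\ge3$.

By the theorem of J\"orgens \cite{J1}, Calabi \cite{Ca} and Pogorelov \cite{P}, convex solutions of $\det\nabla^2u=1$ in $\R^n$ are quadratic polynomials. Caffarelli and Li \cite{CL} proved the stronger statement that solutions outside a bounded set are asymptotic to quadratic polynomials. From this, Jin and Xiong \cite{JX} deduced that every solution in $\R^n\setminus\{0\}$ is affine equivalent to a radial one, which J\"orgens \cite{J2} had shown in the plane. They used this classification to characterize ellipsoids by an overdetermined problem, and asked what happens when the determinant is replaced by $\sigma_k$.

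For the other operators the theory of entire solutions was completed only recently. Bao, Chen, Guan and Ji \cite{BCGJ} proved that entire convex solutions of \eqref{eq:k} and of \eqref{eq:q} are quadratic under quadratic growth conditions. For \eqref{eq:k}, the growth condition was removed by Chang and Yuan \cite{CY} when $k=2$ and by Zhou and Zhu \cite{ZZ} when $3\le k\le n-1$. Cao and Jiang \cite{CJ} then removed it for \eqref{eq:q}. Our first result is the corresponding theorem in exterior domains.

\begin{thm}\label{thm:ext}
Let $u$ be a convex solution of \eqref{eq:k} or of \eqref{eq:q} in $\R^n\setminus\overline B_R$. Then there is a convex quadratic polynomial $q$, solving the same equation, such that
\[
\limsup_{|x|\to\infty}|x|^{n-2}|u(x)-q(x)|<\infty.
\]
\end{thm}

Apart from the Laplace and Monge-Amp\`ere cases, this was proved by Li, Li and Yuan \cite{LLY} for $k=2$, for $l=n-1$, and for the special Lagrangian case $(n,l)=(3,1)$. For general $k$, quadratic asymptotics were obtained by Wang and Bao \cite{WB} under a two-sided quadratic growth condition. By the comparison principle, Theorem \ref{thm:ext} contains the theorems on entire solutions quoted above. We do not use those theorems. Convexity cannot be weakened to ellipticity, because of the examples of Warren \cite{W}.

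We next describe a family of singular solutions. Given $\beta\in(0,\infty)^n$, let $a(t),b(t)\in\R^n$ and $s(t)\in\R$ solve
\be\label{eq:ode}
\dot a_i=\frac{1-\sigma_k(a)}{b_i},\qquad \dot b_i=2\sigma_{k-1}(a|i),\qquad \dot s=1-\sigma_k(a),
\ee
with $a(0)=0$, $b(0)=\beta$ and $s(0)=0$. Define
\[
U_\beta(x)=\frac12\max_{t\ge0}\Big(\sum_i a_i(t)x_i^2-s(t)\Big),\qquad
V_\beta(y)=\frac12\inf_{t>0}\Big(\sum_i \frac{y_i^2}{a_i(t)}+s(t)\Big),
\]
and let $E_\beta$ be the ellipsoid $\{\sum_i x_i^2/\beta_i\le1\}$.

\begin{thm}\label{thm:point}
Let $v$ be a convex solution of \eqref{eq:q} in $\R^n\setminus\{0\}$, and let $k=n-l$. After a rotation and the subtraction of an affine function, either $v$ is a quadratic form, or $v=V_\beta$ for some $\beta\in(0,\infty)^n$. Conversely, every $V_\beta$ is such a solution, and its set of subgradients at the origin is $E_\beta$.
\end{thm}

When $l=0$ and all $\beta_i$ are equal, $V_\beta$ is the radial solution of \cite{JX}, and the other $V_\beta$ are its affine images. When $l>0$ the equation has no affine invariance. Ellipsoids of every shape nevertheless occur, and no other convex bodies do. The dual statement answers the question raised in \cite{JX}.

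\begin{thm}\label{thm:ell}
Let $1\le k\le n$, and let $\om\subset\R^n$ be a bounded smooth domain with outer normal $\nu$. The problem
\be\label{eq:over}
\begin{cases}
\sigma_k(\nabla^2u)=1&\mbox{in }\R^n\setminus\overline\om,\\
u=0,\quad \pa u/\pa\nu=0&\mbox{on }\pa\om
\end{cases}
\ee
has a locally convex solution $u\in C^1(\R^n\setminus\om)\cap C^2(\R^n\setminus\overline\om)$ if and only if $\om$ is an ellipsoid. The solution is then unique. It equals $U_\beta$ in coordinates for which $\overline\om=E_\beta$.
\end{thm}

For $k=n$ this is Theorem 1.6 of \cite{JX}. For $k=1$ it is the converse of Newton's theorem on the attraction of ellipsoidal shells. That converse is due to Dive \cite{D} and Lewy \cite{Le} for $n=3$, and to DiBenedetto--Friedman \cite{DF} and Friedman--Sakai \cite{FS} in general; in this case \eqref{eq:ode} describes the confocal ellipsoids. For uniformly elliptic obstacle problems, global solutions with compact coincidence set have been parametrized by their behavior at infinity, see Eberle--Yu \cite{EY} and Cao--Li \cite{CaoLi}. A different exterior problem of Serrin type for $\sigma_k$, with prescribed asymptotics, was studied by Wang and Wang \cite{WW}. Unbounded coincidence sets were classified by Eberle--Figalli--Weiss \cite{EFW} for $k=1$ and by Jin--Tu--Xiong \cite{JTX} for $k=n$. We do not treat unbounded $\om$.

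Let us comment on the proofs. The functions $U_\beta$ are envelopes of quadratic polynomials, and they solve \eqref{eq:k} because $\sigma_k$ is affine along rank one directions. Related constructions by evolving quadrics appear in Joyce \cite{Jo} and Tsai--Tsui--Wang \cite{TTW}. Once Theorem \ref{thm:ext} is known, we compare a given solution with a $U_\beta$ having the same asymptotics. This follows the pattern of \cite{JX} for $k=n$ and of Eberle--Weiss \cite{EW} for $k=1$.

Most of the work goes into Theorem \ref{thm:ext}. The method of \cite{CL} normalizes large sections by affine maps and compares $u$ with solutions of Dirichlet problems. For $k<n$ the normalization changes the operator, and these comparison solutions need not be convex. We use instead two pointwise inequalities for the linearized operator $L$, of the type known as Jacobi inequalities (compare Guan--Qiu \cite{GQ} and Shankar--Yuan \cite{SY}). They give a Pogorelov estimate that is insensitive to the shape of the sections. The saddle-shaped cutoff in this estimate is in the spirit of Chou--Wang \cite{CW} and Mooney \cite{M}. To keep the maximum points away from the set where the equation fails, we show that $L$ has a nonconstant positive supersolution, before anything is known about the growth of $u$.

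In Section \ref{sec2} we study \eqref{eq:ode} and derive Theorems \ref{thm:point} and \ref{thm:ell} from Theorem \ref{thm:ext}. Section \ref{sec3} contains the two differential inequalities. Theorem \ref{thm:ext} is proved in Section \ref{sec4}.

\section{One singular point}\label{sec2}

If $M\ge0$ and $\sigma_k(M)>0$, then the matrix $(\pa\sigma_k/\pa M_{ij})$ is positive definite. Hence the difference of two convex solutions of \eqref{eq:k} satisfies a linear elliptic equation with continuous coefficients, and the strong maximum principle applies to it. By elliptic regularity, convex solutions of \eqref{eq:k} and \eqref{eq:q} are smooth.

\subsection{A family of explicit solutions}

Let $\mathscr S$ be the set of nonnegative convex functions $u\in C^1(\R^n)$ such that $\{u=0\}$ is nonempty and compact, and $u$ is a convex solution of \eqref{eq:k} in $\{u>0\}$.

\begin{lem}\label{lem:comp}
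If $u,U\in\mathscr S$ and $B$ is a ball, then $\max_{\overline B}(u-U)\le\max_{\pa B}(u-U)^+$. In particular, $u\equiv U$ if $u-U\to0$ at infinity.
\end{lem}

\begin{proof}
Suppose not. Then the set $Z$ of maximum points of $u-U$ is a compact subset of $B$, and $u>0$ on $Z$. Since $u$ is convex and has a zero, $\nabla U=\nabla u\ne0$ on $Z$. Thus $U>0$ on $Z$ as well, and both functions solve \eqref{eq:k} near $Z$. The strong maximum principle shows that $Z$ is open, which is impossible.
\end{proof}

\begin{prop}\label{prop:U}
For every $\beta\in(0,\infty)^n$ the solution of \eqref{eq:ode} exists for all $t\ge0$. The function $U_\beta$ belongs to $\mathscr S$, its zero set is $E_\beta$, and $\nabla^2U_\beta>0$ outside $E_\beta$. The limits
\[
\alpha(\beta)=\lim_{t\to\infty}a(t)\in(0,\infty)^n,\qquad m(\beta)=\lim_{t\to\infty}s(t)\in(0,\infty)
\]
exist and are continuous in $\beta$. They satisfy $\sigma_k(\alpha)=1$, and $\alpha(\theta\beta)=\alpha(\beta)$, $m(\theta\beta)=\theta m(\beta)$ for $\theta>0$. Moreover,
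\be\label{eq:Uasy}
U_\beta(x)=\frac12\Big(\sum_i\alpha_ix_i^2-m\Big)+O(|x|^{2-n})\quad\mbox{as }|x|\to\infty.
\ee
\end{prop}

\begin{proof}
Let $w=1-\sigma_k(a)$. Then $\dot w=-\frac w2\sum_i\dot b_i/b_i$, so that
\be\label{eq:w}
w=\prod_i(\beta_i/b_i)^{1/2}>0.
\ee
Consequently the $a_i$ and $b_i$ are strictly increasing, $w\le1$, and $a_i\le t/\beta_i$. This gives global existence.

For $t\ge1$ we have $\dot b_i\ge2\sigma_{k-1}(a(1)|i)>0$. Hence $b_i\ge ct$ and $w\le Ct^{-n/2}$ for $t\ge1$, locally uniformly in $\beta$. Since $n\ge3$, the limits exist and are continuous, $\sigma_k(\alpha)=1$, and
\be\label{eq:tails}
\alpha_i-a_i(t)=O(t^{-n/2}),\qquad m-s(t)=O(t^{1-n/2}),\qquad ct\le b_i(t)\le Ct\quad\mbox{for }t\ge1.
\ee
The solution with initial value $\theta\beta$ is $(a(t/\theta),\theta b(t/\theta),\theta s(t/\theta))$, which gives the homogeneity.

The $t$-derivative of $\sum a_ix_i^2-s$ is $w(\sum x_i^2/b_i-1)$. For $x\in E_\beta$ the maximum defining $U_\beta(x)$ is therefore attained only at $t(x)=0$, and $U_\beta(x)=0$. For $x\notin E_\beta$ it is positive, and is attained only at the number $t(x)>0$ determined by
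\[
\sum_i x_i^2/b_i(t)=1.
\]
The function $t(x)$ is continuous in $\R^n$ and smooth outside $E_\beta$. As a maximum of convex functions with a unique maximizer, $U_\beta$ is convex and $C^1$, with $\pa_iU_\beta=a_i(t(x))x_i$.

Outside $E_\beta$, put $y_i=x_i/b_i$. Implicit differentiation gives $\nabla t=y/\sum_j\sigma_{k-1}(a|j)y_j^2$, and so
\[
\nabla^2U_\beta=\operatorname{diag}(a)+\frac{w\,y\otimes y}{\sum_j\sigma_{k-1}(a|j)y_j^2}>0 .
\]
For every $z\in\R$ we have $\sigma_k(\operatorname{diag}(a)+z\,y\otimes y)=\sigma_k(a)+z\sum_j\sigma_{k-1}(a|j)y_j^2$. Therefore $\sigma_k(\nabla^2U_\beta)=\sigma_k(a)+w=1$. Finally, $t(x)$ is comparable to $|x|^2$ for large $|x|$, and \eqref{eq:Uasy} follows from \eqref{eq:tails}.
\end{proof}

\begin{prop}\label{prop:onto}
Let $\mathcal A=\{\alpha\in(0,\infty)^n:\sigma_k(\alpha)=1\}$. The map $\beta\mapsto(\alpha(\beta),m(\beta))$ is a bijection from $(0,\infty)^n$ onto $\mathcal A\times(0,\infty)$.
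\end{prop}

\begin{proof}
The map is injective by Lemma \ref{lem:comp} and \eqref{eq:Uasy}. By homogeneity, $\alpha$ is then injective on the open simplex $\Sigma=\{\beta_i>0,\ \sum\beta_i=1\}$, and it remains to show that $\alpha(\Sigma)=\mathcal A$. Radial projection identifies $\mathcal A$ with $\Sigma$, so $\alpha(\Sigma)$ is open by invariance of domain. Since $\mathcal A$ is connected, it suffices to prove that $\alpha:\Sigma\to\mathcal A$ is proper.

Suppose that $M^{-1}\le\alpha_i(\beta)\le M$ for all $i$, and let $c,C$ depend only on $n$ and $M$. We may assume that $\beta_1\ge1/n$ and $\beta_n=\min_i\beta_i=:\va$. Let $t_0$ be the time at which $w=1/2$.

On $[0,t_0]$, \eqref{eq:w} gives $b_n\le4\va$. Thus $\dot a_n\ge1/(8\va)$ there, and $t_0\le8M\va$. For $t\ge t_0$ and every $i$ we have
\[
\tfrac12\le\sigma_k(a)=a_i\sigma_{k-1}(a|i)+\sigma_k(a|i)\le C\sigma_{k-1}(a|i).
\]
Hence $b_i(t_0+\tau)\ge\beta_i+c\tau$ for $\tau\ge0$. Using $w\le(\va/b_n)^{1/2}$, we obtain
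\[
M^{-1}\le\alpha_1=\int_0^\infty\frac{w}{b_1}\,\ud t\le nt_0+\int_0^\infty\frac{\sqrt\va\,\ud\tau}{(1/n+c\tau)\sqrt{c\tau}}\le C\sqrt\va .
\]
So $\va\ge c$, which proves properness.
\end{proof}

\subsection{Classification of global solutions and an application}

In this subsection we use Theorem \ref{thm:ext}. Its proof in Sections \ref{sec3} and \ref{sec4} does not depend on anything proved here.

\begin{thm}\label{thm:S}
Let $u\in\mathscr S$. After a rigid motion, either $u$ is a positive definite quadratic form, or $u=U_\beta$ for some $\beta$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:ext}, $u-q\to0$ at infinity, where $q$ is a convex quadratic solution of \eqref{eq:k}. As $u$ is convex with a compact set of minima, it tends to $+\infty$ in every direction. This forces $\nabla^2q>0$. After a rigid motion, $q=q_0+c_0$, where $q_0=\frac12\sum\alpha_ix_i^2$ with $\alpha\in\mathcal A$, and $c_0$ is a constant. Note that $q_0$ and its translates belong to $\mathscr S$.

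\emph{Case 1: $c_0<0$.} By Proposition \ref{prop:onto} there is $\beta$ with $\alpha(\beta)=\alpha$ and $m(\beta)=-2c_0$. Lemma \ref{lem:comp} gives $u=U_\beta$.

\emph{Case 2: $c_0=0$.} Lemma \ref{lem:comp} gives $u=q_0$.

\emph{Case 3: $c_0>0$.} Take a large ball $B$ containing $\{u=0\}$ with $u>q_0$ on $\pa B$. For every small $z\in\R^n$ we have $u\ge q_0(\cdot-z)$ on $\pa B$, hence in $B$. A zero of $u$ would then have to equal every small $z$. So this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
We first identify $V_\beta$. By Proposition \ref{prop:U}, $\nabla U_\beta$ is a diffeomorphism of $\R^n\setminus E_\beta$ onto $\R^n\setminus\{0\}$. Thus the Legendre transform $U_\beta^*$ is a convex solution of \eqref{eq:q} in $\R^n\setminus\{0\}$, and $\pa U_\beta^*(0)=E_\beta$.

Let $q_t=\frac12(\sum a_i(t)x_i^2-s(t))$. Since $U_\beta\ge q_t$, we have $U_\beta^*\le\inf_{t>0}q_t^*=V_\beta$. Equality holds at $y=\nabla U_\beta(x)\neq0$, because $q_{t(x)}$ touches $U_\beta$ at $x$. Both sides vanish at $0$. So $V_\beta=U_\beta^*$.

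Now let $v$ be any convex solution in $\R^n\setminus\{0\}$. It extends to a convex function on $\R^n$ by \cite[Proposition 2.1]{JX}. The extension is strictly convex, and it grows quadratically by Theorem \ref{thm:ext}. Hence $u=v^*+v(0)$ is a finite, nonnegative, convex $C^1$ function with zero set $\pa v(0)$. Outside this set $\nabla^2u=(\nabla^2v)^{-1}\circ\nabla u$, and $u$ solves \eqref{eq:k}. So $u\in\mathscr S$. We apply Theorem \ref{thm:S} and transform back, noting that a translation of $u$ corresponds to adding a linear function to $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
Existence for ellipsoids is contained in Proposition \ref{prop:U}. Conversely, let $u$ solve \eqref{eq:over}, and extend it by zero to a function in $C^1(\R^n)$.

On any line, the derivative of $u$ along the line is continuous, vanishes on $\overline\om$, and is nondecreasing on each complementary interval. It therefore vanishes on the bounded complementary intervals and is nondecreasing on the whole line. Hence $u$ is convex and nonnegative.

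The convex set $\{u=0\}$ contains $\om$, so it is the closure of its interior. In this interior $\nabla^2u=0$, so the interior lies in $\overline\om$. Thus $\{u=0\}=\overline\om$ and $u\in\mathscr S$. By Theorem \ref{thm:S}, after a rigid motion $u=U_\beta$ and $\overline\om=E_\beta$.

The system \eqref{eq:ode} is invariant under permutations of the indices, and in particular $a_i=a_j$ whenever $\beta_i=\beta_j$. So $U_\beta$ does not depend on the choice of principal axes, and $u$ is determined by $\om$.
\end{proof}

\section{Two differential inequalities}\label{sec3}

In this section $2\le k\le n$, and $u$ is a smooth convex function whose Hessian has eigenvalues $\lda_1\ge\dots\ge\lda_n\ge0$. We set
\[
F^{ij}=\frac{\pa\sigma_k}{\pa u_{ij}}(\nabla^2u),\qquad F=(F^{ij}),\qquad L=F^{ij}\pa_{ij},\qquad|\nabla\phi|_F^2=F^{ij}\phi_i\phi_j .
\]
We write $X\approx Y$ when $cY\le X\le CY$, for numbers or for symmetric matrices. In this section $c$ and $C$ depend only on $n$.

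\subsection{Algebraic preliminaries}

The $m$-th symmetric function of nonnegative numbers is comparable to the product of the $m$ largest ones. We use this fact repeatedly. It shows that wherever $\sigma_k(\nabla^2u)\approx1$,
\be\label{eq:F}
\lda_1\cdots\lda_k\approx1,\qquad F\approx(\nabla^2u+\lda_kI)^{-1}.
\ee

For the rest of the section we fix a point near which $u$ solves \eqref{eq:k}, and coordinates in which $\nabla^2u=\operatorname{diag}(\lda)$ at this point. For $i\ne j$ put
\[
F_i=\sigma_{k-1}(\lda|i),\qquad G_{ij}=\sigma_{k-2}(\lda|ij),\qquad\theta_{ij}=1-\frac{G_{ij}}{F_iF_j}.
\]
With $s_m=\sigma_m(\lda|ij)$ we have $F_j=s_{k-1}+\lda_is_{k-2}$ and $1=s_k+(\lda_i+\lda_j)s_{k-1}+\lda_i\lda_js_{k-2}$. Hence
\[
F_iF_j\theta_{ij}=s_{k-1}^2-s_ks_{k-2},
\]
which is nonnegative by Newton's inequality. Also, $1=\lda_iF_i+\sigma_k(\lda|i)$ and $\sigma_k(\lda|i)\le C\lda_kF_i$. Thus
\be\label{eq:alg1}
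0\le\theta_{ij}\le1,\qquad \lda_i\le\frac1{F_i}\le\lda_i+C\lda_k.
\ee
If $i\le k-1$, then at most $k-2$ entries of $(\lda|ij)$ exceed $\lda_k$. So $s_{k-1}\le C\lda_kG_{ij}\le C\lda_kF_iF_j$. Together with $s_{k-1}\le F_i\le1/\lda_i$, this gives
\be\label{eq:alg2}
G_{ij}\ge\frac{F_j}{\lda_i+C\lda_k},\qquad\theta_{ij}\le\frac{C\lda_k}{\lda_i}\qquad\mbox{for }i\le k-1,\ j\ne i.
\ee

For $\xi\in\R^n$ we write $y_i=F_i\xi_i$, and define
\[
N(\xi)=-\frac{\ud^2}{\ud z^2}\Big|_{z=0}\log\sigma_k(\lda+z\xi)=\sum_iy_i^2+\sum_{i\ne j}\theta_{ij}y_iy_j .
\]
Differentiating \eqref{eq:k} once and twice along a constant vector $e$, we get
\be\label{eq:diff}
\sum_iF_iu_{iie}=0,\qquad Lu_{ee}=\sum_{i\ne j}G_{ij}u_{ije}^2+N(u_{11e},\dots,u_{nne}).
\ee

\begin{lem}\label{lem:N}
For every $\xi\in\R^n$,
\[
N(\xi)\ge\frac1k\Big(\sum_iy_i\Big)^2\qquad\mbox{and}\qquad N(\xi)\ge c\,\frac{\lda_k}{\lda_{k-1}}\sum_iy_i^2.
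\]
\end{lem}

\begin{proof}
By continuity we may assume that all $\lda_i>0$. We factor $\sigma_k=q_1\cdots q_k$, where
\[
q_j=\frac{\sigma_{k-j+1}(\lda_j,\dots,\lda_n)}{\sigma_{k-j}(\lda_{j+1},\dots,\lda_n)}=\lda_j+\frac{\sigma_{k-j+1}}{\sigma_{k-j}}(\lda_{j+1},\dots,\lda_n).
\]
Each $q_j$ is concave on the positive cone by the inequality of Marcus and Lopes \cite{ML}. Its partial derivatives lie in $[0,1]$ by Newton's inequality, and so $\lda_j\le q_j\le n\lda_j$. Denoting derivatives along $\xi$ by primes, we have
\[
N(\xi)=\sum_{j=1}^k\Big(\frac{q_j'}{q_j}\Big)^2+\sum_{j=1}^k\frac{|q_j''|}{q_j},\qquad\sum_{j=1}^k\frac{q_j'}{q_j}=\sum_iy_i .
\]
The first inequality follows from the Cauchy--Schwarz inequality.

Let $\bar\lda=(\lda_k,\dots,\lda_n)$ and $\bar\xi=(\xi_k,\dots,\xi_n)$. Then $q_k=\lda_k+\dots+\lda_n$ and $q_{k-1}=\lda_{k-1}+\frac12q_k-|\bar\lda|^2/(2q_k)$, so that
\[
|q_{k-1}''|=\frac1{q_k}\Big|\bar\xi-\frac{q_k'}{q_k}\bar\lda\Big|^2.
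\]
It follows that $|\bar\xi|^2\le2q_k|q_{k-1}''|+2(q_k')^2\le C\lda_k\lda_{k-1}N(\xi)$. By \eqref{eq:F}, this means that $y_i^2\le C(\lda_{k-1}/\lda_k)N(\xi)$ for $i\ge k$.

For $j<k$ we have $|\xi_j|\le|q_j'|+\sum_{i>j}|\xi_i|$. Dividing by $\lda_j$ and using \eqref{eq:F}, we find $|y_j|\le C\sqrt{N(\xi)}+C\sum_{i>j}|y_i|$. Downward induction on $j$ finishes the proof.
\end{proof}

\subsection{Inequalities for the large eigenvalues and for the inverse Hessian}

\begin{prop}\label{prop:J1}
There are $\va_0\in(0,1)$ and $c>0$, depending only on $n$, with the following property. Let $\mu>0$ be a constant such that $\lda_k\le\va_0\mu$ and $\lda_1>\mu$ at the given point. Let $P=\{i:\lda_i>\mu\}$ be the corresponding fixed set of indices, and let
\[
\Psi=\log\det\big(u_{ij}+\mu\delta_{ij}\big)_{i,j\in P}.
\]
Then $L\Psi\ge c|\nabla\Psi|_F^2$ at the given point.
\end{prop}

\begin{proof}
Note that $P\subset\{1,\dots,k-1\}$. Put $\va=\lda_k/\mu\le\va_0$. For $i\in P$ put $p_i=\lda_i+\mu$ and $t_i=\mu/\lda_i\in(0,1)$.

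\medskip
\emph{Step 1.} We show that if $\sum_iy_i=0$, then
\be\label{eq:diag}
N(\xi)\ge\sum_{i\in P}\frac{F_i\xi_i^2}{p_i}+c\Big(\sum_{i\in P}\frac{\xi_i}{p_i}\Big)^2 .
\ee
Write $\xi=\xi'+\xi''$, where $\xi'$ is supported in $P$ and $\xi''$ in its complement. By \eqref{eq:alg2}, $\theta_{ij}\le C\va t_i$ for $i\in P$. Hence
\[
N(\xi')\ge\sum_{i\in P}(1-C\va t_i)y_i^2.
\]
For the mixed terms, observe that $\va t_i=\lda_k/\lda_i\le\lda_k/\lda_{k-1}$ for $i\in P$. By Young's inequality and the second part of Lemma \ref{lem:N},
\[
2\sum_{i\in P,\,j\notin P}\theta_{ij}|y_iy_j|\le\frac1{16}\sum_{i\in P}t_iy_i^2+C\va\frac{\lda_k}{\lda_{k-1}}\sum_{j\notin P}y_j^2\le\frac1{16}\sum_{i\in P}t_iy_i^2+C\va N(\xi'').
\]
The first part of Lemma \ref{lem:N} and $\sum_iy_i=0$ give $N(\xi'')\ge\frac1k(\sum_{i\in P}y_i)^2$. For small $\va_0$ we conclude that
\[
N(\xi)\ge\sum_{i\in P}\Big(1-\frac{t_i}8\Big)y_i^2+\frac1{2k}\Big(\sum_{i\in P}y_i\Big)^2 .
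\]
On the other hand, by \eqref{eq:alg1},
\[
1-t_i\le\frac1{F_ip_i}\le\frac{1+C\va t_i}{1+t_i}\le1-\frac{t_i}4 .
\]
Thus $F_i\xi_i^2/p_i\le(1-t_i/4)y_i^2$ and $|\xi_i/p_i-y_i|\le t_i|y_i|$. Since $t_i^2\le t_i$, \eqref{eq:diag} follows.

\medskip
\emph{Step 2.} At the given point,
\[
\Psi_j=\sum_{i\in P}\frac{u_{iij}}{p_i},\qquad L\Psi=\sum_{m\in P}\frac{Lu_{mm}}{p_m}-\sum_{j=1}^n\sum_{i,m\in P}\frac{F_ju_{imj}^2}{p_ip_m}.
\]
For small $\va_0$, \eqref{eq:alg2} gives $G_{ij}\ge F_j/p_i$ for $i\in P$ and $j\ne i$. By \eqref{eq:diff} and \eqref{eq:diag}, for $m\in P$,
\[
Lu_{mm}\ge\sum_{i,j\in P}\frac{F_ju_{imj}^2}{p_i}+2\sum_{i\in P,\,j\notin P}\frac{F_ju_{imj}^2}{p_i}+c\Psi_m^2 .
\]
The terms with all three indices in $P$ cancel, and we are left with
\[
L\Psi\ge\sum_{j\notin P}F_j\sum_{i\in P}\frac{u_{iij}^2}{p_i^2}+c\sum_{m\in P}\frac{\Psi_m^2}{p_m}\ge c\sum_{j=1}^nF_j\Psi_j^2 .
\]
In the last step we used $1/p_m\ge1/(2\lda_m)\ge F_m/2$.
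\end{proof}

\begin{prop}\label{prop:J2}
Let $\delta=1/(8n^2)$, and let $s>0$ be a constant such that $s\tr F\le\delta$ at the given point. Let $e$ be a constant unit vector and $f=e^T(\nabla^2u+sI)^{-1}e$. Then $L\log f\ge\delta|\nabla\log f|_F^2$ at the given point.
\end{prop}

\begin{proof}
Put $p_i=\lda_i+s$, so that $F_ip_i\le1+\delta$. Let $\zeta$ be the value of $(\nabla^2u+sI)^{-1}e$ at the point, and let $M_{ij}=u_{ij\zeta}$. Then
\[
f=\sum_jp_j\zeta_j^2,\qquad f_i=-\sum_jM_{ij}\zeta_j,\qquad Lf=2T-Z,
\]
where, by \eqref{eq:diff},
\[
T=\sum_{i,j}\frac{F_iM_{ij}^2}{p_j},\qquad Z=Lu_{\zeta\zeta}=\sum_{i\ne j}G_{ij}M_{ij}^2+N(M_{11},\dots,M_{nn}).
\]
Set $D=|\nabla f|_F^2/f$. We have to show that $2T-Z\ge(1+\delta)D$. We bound $Z$ in two ways.

First, $G_{ij}\le F_iF_j\le(1+\delta)F_i/p_j$. Moreover, $2|\xi_i\xi_j|\le\xi_i^2p_j/p_i+\xi_j^2p_i/p_j$ and $\theta_{ij}\ge0$ give
\[
N(\xi)\le\sum_i\frac{\xi_i^2}{p_i}\Big(F_i\sum_jF_jp_j-\sum_{j\ne i}G_{ij}p_j\Big)\le\sum_i\frac{\xi_i^2}{p_i}\Big((k+\delta)F_i-(k-1)F_i\Big),
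\]
by Euler's identities $\sum_jF_j\lda_j=k$ and $\sum_{j\ne i}G_{ij}\lda_j=(k-1)F_i$. Therefore
\be\label{eq:Z1}
Z\le(1+\delta)T.
\ee

Second, consider the matrices $Y_{ij}=\sqrt{F_i/p_j}\,M_{ij}$ and $X_{ij}=\sqrt{F_iF_j}\,M_{ij}$, and the unit vector $\omega_j=\sqrt{p_j/f}\,\zeta_j$. In the Hilbert--Schmidt norm, $T=|Y|^2$ and $D=|Y\omega|^2$, so
\[
T-D=|Y-Y\omega\otimes\omega|^2\ge0 .
\]
Since $X_{ij}=Y_{ij}\sqrt{F_jp_j}$ and $F_jp_j\le2$, the squared distance from $X$ to the matrices of rank at most one is at most $2(T-D)$. Now $X$ is symmetric, so this squared distance equals $\sum_{i\ge2}\chi_i^2$, where $\chi_1,\dots,\chi_n$ are its eigenvalues in order of decreasing modulus. By \eqref{eq:diff}, $X$ has trace zero, so $\chi_1^2\le(n-1)\sum_{i\ge2}\chi_i^2$. Hence $|X|^2\le2n(T-D)$. Since $0\le\theta_{ij}\le1$, we obtain
\be\label{eq:Z2}
Z\le n|X|^2\le2n^2(T-D).
\ee

We add \eqref{eq:Z1} and \eqref{eq:Z2} with weights $1-2\delta$ and $2\delta$. This yields $Z\le(1-\delta)T+\frac12(T-D)$, and thus
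\[
2T-Z\ge\Big(\frac12+\delta\Big)T+\frac12D\ge(1+\delta)D .\qedhere
\]
\end{proof}

Both propositions will be applied through the following observation. Suppose that $\eta>0$, that $\Psi+\gamma\log\eta$ has a local maximum at a point, where $\gamma>0$ is a constant, and that $L\Psi\ge\gamma^{-1}|\nabla\Psi|_F^2$ there. Since $\nabla\Psi=-\gamma\nabla\log\eta$ at this point, we get
\be\label{eq:max}
0\ge L\Psi+\gamma\frac{L\eta}{\eta}-\gamma|\nabla\log\eta|_F^2\ge\gamma\frac{L\eta}\eta .
\ee
From now on we fix $\gamma=\gamma(n)$ so large that both propositions hold with the constant $\gamma^{-1}$.

\section{Asymptotic behavior near infinity}\label{sec4}

Theorem \ref{thm:ext} will follow from a bound for the second derivatives. To cover \eqref{eq:q} at the same time, we allow a general convex domain.

\begin{thm}\label{thm:C2}
Let $\om\subset\R^n$ be open and convex, and let $K\subset\om$ be compact. Let $u\in C^\infty(\om)$ be convex, with $\sigma_k(\nabla^2u)>0$ in $\om$ and $\sigma_k(\nabla^2u)=1$ in $\om\setminus K$. Suppose that $|\nabla u(x)|\to\infty$ as $x$ tends to any point of $\pa\om$. Then $\nabla^2u$ is bounded, and consequently $\om=\R^n$.
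\end{thm}

This is clear for $k=1$, so let $k\ge2$. We may assume that $0\in K$, $u(0)=0$ and $\nabla u(0)=0$. Until the end of the proof, $c$ and $C$ may depend on $u$ but not on the height $h$ introduced below. In particular \eqref{eq:F} holds in all of $\om$. The function $\rho=x\cdot\nabla u$ satisfies
\be\label{eq:rho}
\rho\ge u\ge0,\qquad L\rho=2k\,\sigma_k(\nabla^2u)+x\cdot\nabla\big(\sigma_k(\nabla^2u)\big)\le C.
\ee

\subsection{Truncated sections}

For $h\ge1$ and $r>0$, let $S(h,r)=\{x\in\om:u(x)<h,\ |x|<r\}$. Let $z+E$ be its John ellipsoid, where $E$ is open and centered at the origin, with semi-axes $d_1\le\dots\le d_n$. Since $0\in S(h,r)\subset z+nE$, we have
\[
z+E\subset S(h,r)\subset2nE .
\]
It follows that, for two such sets and any $M>0$,
\be\label{eq:mono}
S\subset MS'\quad\Longrightarrow\quad E\subset2nME'\quad\Longrightarrow\quad d_i\le2nMd_i'\ \mbox{ for all }i.
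\ee
We use the axes of $E$ as coordinate axes, and put
\[
\kappa_i=h/d_i^2,\qquad H=\operatorname{diag}(\kappa_1,\dots,\kappa_n),\qquad\mu=\kappa_k .
\]
The function $u-8(x-z)^TH(x-z)$ is nonnegative at $z$ and negative on the boundary of $z+\frac12E$. At an interior maximum point we have $\nabla^2u\le16H$. Hence
\be\label{eq:lower}
\kappa_1\cdots\kappa_k\ge c .
\ee

Let $\va\in(0,1)$ be a small constant, to be fixed in the next proof. For fixed $h$, we have $d_k=r$ when $r$ is small. As $r\to\infty$, $d_1$ stays bounded below, so $d_k$ stays bounded by \eqref{eq:lower}. We can therefore choose $r=r(h)$ such that $d_k\le\va r$ holds for $S(h,r)$, while the corresponding inequality fails for $S(h,r/2)$. By \eqref{eq:mono},
\be\label{eq:r}
\frac{\va r}{4n}\le d_k\le\va r,\qquad d_k\le\dots\le d_n\le r.
\ee
From now on $r=r(h)$, and $S$, $z$, $E$, $H$, $\mu$ refer to this choice. Let
\[
V=\{x\in\om:\rho(x)<h,\ |x|<r\}\subset S .
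\]
For $x\in V$ and $y$ near $0$, convexity gives $\nabla u(x)\cdot y\le u(y)+h$. So $\nabla u$ is bounded in $V$, and $\overline V$ is a compact subset of $\om$.

\begin{lem}\label{lem:eta}
If $\va$ is small, then for each $h\ge1$ there is $\eta\in C^\infty(\om)$ with the following properties.
\begin{itemize}
\item[(i)] $\eta\le3/4$ in $V$, and $\eta<0$ on $\pa V$.
\item[(ii)] At every point where $L\eta\le0$ we have $\lda_k\approx\mu$ and $\nabla^2u+\mu I\ge cH$.
\item[(iii)] For each fixed $x\in\om$, we have $x\in V$ and $\eta(x)\ge3/8$ when $h$ is large.
\end{itemize}
Furthermore,
\be\label{eq:size}
\kappa_1\cdots\kappa_k\approx1,\qquad\mu\le C,\qquad r\ge c\sqrt h,\qquad|E|\ge ch^{n/2}.
\ee
\end{lem}

\begin{proof}
By \eqref{eq:F}, $F$ has $n-k+1$ eigenvalues comparable to $\tr F$. The span of the corresponding eigenvectors meets the span of the first $k$ coordinate vectors nontrivially. Hence $\sum_{i\le k}F^{ii}\ge2\tau\tr F$ for a constant $\tau>0$ independent of $h$ and $\va$. Let
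\[
Q=\sum_{i\le k}\kappa_ix_i^2-\tau\mu\sum_{i>k}x_i^2,\qquad\eta=\frac12+\frac{Q}{16n^3h}-\frac\rho h .
\]
Since $\kappa_i\ge\mu$ for $i\le k$ and $\kappa_i\le\mu$ for $i\ge k$,
\be\label{eq:LQ}
LQ\ge\sum_{i\le k}\kappa_iF^{ii}\ge c\tr(FH).
\ee

In $\overline V$ we have $|x_i|\le2nd_i$, and so $Q\le4n^3h$. Thus $\eta\le3/4$ in $\overline V$, and $\eta<0$ at points of $\overline V$ where $\rho=h$. At points of $\overline V$ where $|x|=r$, we have $\sum_{i\le k}x_i^2\le4n^3\va^2r^2\le r^2/2$ and $\mu\ge h/(\va r)^2$. Therefore
\[
Q\le4n^3h-\frac{\tau h}{2\va^2}\le-16n^3h
\]
there, once $\va$ is small. We fix such an $\va$. This proves (i).

Suppose that $L\eta\le0$ at some point. By \eqref{eq:rho} and \eqref{eq:LQ}, $\tr(FH)\le C$, and so $F^{-1}\ge cH$. By \eqref{eq:F}, $\nabla^2u+\lda_kI\ge cH$. Comparing eigenvalues, we get
\be\label{eq:eig}
\lda_i\ge c\kappa_i\quad\mbox{for }i\le k .
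\ee
In particular $\lda_k\ge c\mu$. By \eqref{eq:F}, \eqref{eq:eig} and \eqref{eq:lower}, we also have $\lda_k\le C/(\kappa_1\cdots\kappa_{k-1})\le C\mu$. This proves (ii).

As $\eta(0)=1/2$, the function $\eta$ has an interior maximum in $V$. At that point \eqref{eq:eig} gives $\kappa_1\cdots\kappa_k\le C$. Then $\mu^k\le C$, and $r^2\ge h/\mu\ge ch$. By \eqref{eq:r}, $|E|\approx h^{k/2}r^{n-k}\ge ch^{n/2}$. This proves \eqref{eq:size}. Finally, (iii) follows from $r\to\infty$ and $Q(x)\ge-C|x|^2$.
\end{proof}

\subsection{A positive supersolution}

The assumption $n\ge3$ enters the proof of Theorem \ref{thm:C2} only through the next proposition. We verify the classical energy criterion for the existence of a positive Green function. The ellipticity of $L$ is not yet controlled, but convexity provides an $L^1$ bound for $F^{-1}$, and this is enough.

\begin{prop}\label{prop:psi}
There is a positive function $\psi\in C^\infty(\om)$ such that $L\psi\le0$ in $\om$, $\psi\ge1$ on $K$, and $\inf_\om\psi=0$.
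\end{prop}

\begin{proof}
\emph{Step 1.} We compare the sections at heights $h$ and $h'=2h$, marking objects at height $h'$ with a prime. By \eqref{eq:r} and \eqref{eq:size},
\[
r\,d_1\cdots d_{k-1}\approx h^{k/2}\approx r'\,d_1'\cdots d_{k-1}'.
\]
If $r\le r'$, then $S\subset S'$, and \eqref{eq:mono} gives $r'\le Cr$. If $r'\le r$, then $S'\subset2S$ because $u(x/2)\le u(x)/2$, and \eqref{eq:mono} gives $r\le Cr'$. So $r\approx r'$ in both cases. By convexity $S\subset CS'$ and $S'\subset CS$. Therefore
\be\label{eq:EE}
cE\subset E'\subset CE .
\ee

\medskip
\emph{Step 2.} Let $T_h=z+\frac12E$. For a Lipschitz function $\phi$ with compact support in $\om$, let $\phi_h$ be its average over $T_h$, and let $\mathcal E(\phi)=\int_\om|\nabla\phi|_F^2$. We claim that
\be\label{eq:cap}
|\phi_1|\le C\mathcal E(\phi)^{1/2}.
\ee

Let $W$ be the convex hull of $T_h\cup T_{2h}$. By \eqref{eq:EE}, $W\subset CE$, and $W+cE$ lies in the convex set $\{x\in\om:u<2h\}$. Hence $|u_i|\le Ch/d_i$ in $W$. Integrating along lines parallel to the $x_i$-axis, we find
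\[
\int_Wu_{ii}\le C\kappa_i|E| .
\]
By the min-max principle $\lda_k\le\sum_{i\ge k}u_{ii}$, so $\int_W\lda_k\le C\mu|E|$. By \eqref{eq:r}, $\mu\le C\kappa_i$ for every $i$. It now follows from \eqref{eq:F} that
\[
\int_Wd_i^2(F^{-1})_{ii}\le Cd_i^2\int_W(u_{ii}+\lda_k)\le Ch|E| .
\]

After the linear map taking $E$ to the unit ball, $W$ is a convex set of bounded diameter, and the images of $T_h$ and $T_{2h}$ have volume bounded below. We apply the $L^1$ Poincar\'e inequality in this set, together with $|\pa_i\phi|^2\le(F^{-1})_{ii}|\nabla\phi|_F^2$ and \eqref{eq:size}. We obtain
\[
|\phi_h-\phi_{2h}|\le\frac C{|E|}\sum_i\int_Wd_i|\pa_i\phi|\le C\Big(\frac h{|E|}\Big)^{1/2}\mathcal E(\phi)^{1/2}\le Ch^{\frac{2-n}4}\mathcal E(\phi)^{1/2}.
\]
Since $|T_h|\to\infty$, we have $\phi_h\to0$ as $h\to\infty$. Summing over $h=1,2,4,\dots$ gives \eqref{eq:cap}.

\medskip
\emph{Step 3.} Take $g\in C_c^\infty(T_1)$ with $0\le g\le1$ and $g\not\equiv0$. Let $\om_m$ be an increasing exhaustion of $\om$ by smooth bounded domains containing $\overline T_1$. Solve
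\[
L\Gamma_m=-g\quad\mbox{in }\om_m,\qquad\Gamma_m=0\quad\mbox{on }\pa\om_m,
\]
and extend $\Gamma_m$ by zero. These functions are nonnegative and increase with $m$. The matrix $F$ is divergence free, that is, $\sum_i\pa_iF^{ij}=0$; see \cite{Re}. Integrating by parts and using \eqref{eq:cap}, we get
\[
\mathcal E(\Gamma_m)=\int g\Gamma_m\le C\mathcal E(\Gamma_m)^{1/2}.
\]
Thus $\int g\Gamma_m$ is bounded. By the Harnack inequality applied to $\Gamma_{m'}-\Gamma_m$, and by Schauder estimates, $\Gamma_m$ converges to a smooth function $\Gamma\ge0$ with $L\Gamma=-g$. This function is not constant, so $\Gamma-\inf\Gamma>0$ by the strong maximum principle. A large multiple of $\Gamma-\inf\Gamma$ has the required properties.
\end{proof}

\subsection{Estimates of the second order derivatives}

\begin{proof}[Proof of Theorem \ref{thm:C2}]
Let $\eta$ be as in Lemma \ref{lem:eta}.

\medskip
\emph{Step 1.} We prove that
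\be\label{eq:step1}
\lda_k\ge c\mu\qquad\mbox{in }V\cap\{\eta\ge1/8\}.
\ee
Consider the continuous function
\[
J=\mu^k\prod_{i=1}^{k-1}\frac{\max(\lda_i,\mu)+\mu}{2\mu}\approx\mu\prod_{i=1}^{k-1}\max(\lda_i,\mu).
\]
By \eqref{eq:F}, $J\ge c\mu/\lda_k$ everywhere. At any point where $\lda_k\ge c\mu$ we also have $J\le C\mu/\lda_k\le C$.

By Lemma \ref{lem:eta}(i), $\eta^\gamma J$ attains its maximum over $V\cap\{\eta>0\}$ at some point $\bar x$. We claim that $J(\bar x)\le C$. Recall that $\mu\le C$.
\begin{itemize}
\item If $\lda_1(\bar x)\le\mu$, then $J(\bar x)=\mu^k\le C$.
\item If $\bar x\in K$, or if $\lda_k(\bar x)>\va_0\mu$, then $\lda_k(\bar x)\ge c\mu$, and the claim holds.
\item Otherwise Proposition \ref{prop:J1} applies at $\bar x$, in coordinates diagonalizing $\nabla^2u(\bar x)$. The eigenvalues of a principal submatrix of $\nabla^2u$ of size $|P|$ are at most $\lda_1,\dots,\lda_{|P|}$ respectively. Hence $\log J-\Psi$ has a minimum at $\bar x$, and $\Psi+\gamma\log\eta$ has a local maximum there. By \eqref{eq:max}, $L\eta(\bar x)\le0$. Lemma \ref{lem:eta}(ii) gives $\lda_k(\bar x)\ge c\mu$, and the claim holds again.
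\end{itemize}
Thus $\eta^\gamma J\le C$ in $V\cap\{\eta>0\}$, which implies \eqref{eq:step1}.

\medskip
\emph{Step 2.} We prove that $\kappa_1\le C$ for all large $h$. By \eqref{eq:step1} and \eqref{eq:F}, $\tr F\le C/\mu$ in $V\cap\{\eta\ge1/8\}$. So we can take $s=c\mu$ such that $s\tr F\le\delta$ in this set. Let $e$ be the direction of the shortest axis of $E$, and let
\[
f=e^T(\nabla^2u+sI)^{-1}e,\qquad\tilde\eta=\eta-\psi-\tfrac18,
\]
with $\psi$ from Proposition \ref{prop:psi}. The set $V\cap\{\tilde\eta>0\}$ is compactly contained in $V$, lies in $\{\eta>1/8\}$, and does not meet $K$.

Fix a point $x_0$, independent of $h$, with $\psi(x_0)\le1/8$. By Lemma \ref{lem:eta}(iii), $x_0\in V$ and $\tilde\eta(x_0)\ge1/8$ for large $h$. Let $\bar x$ be a maximum point of $\tilde\eta^\gamma f$ in $V\cap\{\tilde\eta>0\}$. Proposition \ref{prop:J2} and \eqref{eq:max} give $L\tilde\eta(\bar x)\le0$. Since $L\psi\le0$, it follows that $L\eta(\bar x)\le0$.

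By Lemma \ref{lem:eta}(ii), $\nabla^2u(\bar x)+sI\ge cH$. Hence $f(\bar x)\le C/\kappa_1$, and
\[
\frac1{\lda_1(x_0)+s}\le f(x_0)\le8^\gamma f(\bar x)\le\frac C{\kappa_1}.
\]
As $s\le C$, we conclude that $\kappa_1\le C$.

\medskip
\emph{Step 3.} By Step 2 and \eqref{eq:lower}, $\mu\ge c$ for all large $h$. Given $x\in\om$, we take $h$ large and apply \eqref{eq:step1} and Lemma \ref{lem:eta}(iii). This gives $\lda_k(x)\ge c$, with $c$ independent of $x$. By \eqref{eq:F}, $\lda_1\le C\lda_k^{1-k}\le C$ in $\om$. Then $\nabla u$ is Lipschitz in $\om$, so $\pa\om$ is empty.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}

We first fill in the ball.

\begin{lem}\label{lem:fill}
Let $u$ be a convex solution of \eqref{eq:k} in $\R^n\setminus\overline B_1$. Then $u$ coincides outside a compact set with a smooth convex function $\tilde u$ on $\R^n$ satisfying $\sigma_k(\nabla^2\tilde u)>0$. The same holds for convex solutions of \eqref{eq:q}, with $\nabla^2\tilde u>0$.
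\end{lem}

\begin{proof}
Let $\chi$ be a smooth function vanishing in $B_2$ and equal to $1$ outside $B_3$. For large $M$, the function $w=\chi u+M\sqrt{1+|x|^2}$ is convex in $\R^n$. Its recession function $w^\infty(e)=\lim_{t\to\infty}w(x+te)/t$ is independent of $x$ and lower semicontinuous. The same is then true of
\[
u^\infty(e):=\lim_{t\to\infty}\frac{u(x+te)}t=w^\infty(e)-M|e|\in(-\infty,\infty].
\]
Any two vectors lie in a closed half-space $\{x\cdot\nu\ge0\}$ with $|\nu|=1$, and $u$ is convex in $\{x\cdot\nu>1\}$. Hence $u^\infty$ is subadditive. It is therefore the support function of a nonempty closed convex set $\mathcal C$.

\emph{Case 1: $\mathcal C$ has an interior point.} After subtracting a linear function, $u^\infty\ge2c>0$ on the unit sphere. The open sets $\{e:w(te)-w(0)>(M+c)t\}$ increase with $t$ and cover the sphere, so one of them covers it. Hence $u\to\infty$ at infinity.

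Choose $m>\max_{\pa B_2}u+1$, and then $R>2$ with $u>m+2$ on $\pa B_R$. Let $p=m+|x|^2/R^2$. We define $\tilde u$ as $p$ in $B_2$, as $u$ outside $B_R$, and as a regularized maximum of $u$ and $p$ in between. The regularized maximum is taken to agree with the maximum where $|u-p|\ge1/2$. Its Hessian is at least a convex combination of $\nabla^2u$ and $\nabla^2p$, so $\tilde u$ has the required properties.

\emph{Case 2: $\mathcal C$ lies in a hyperplane.} After subtracting a linear function, $u^\infty(e)=u^\infty(-e)=0$ for some unit vector $e$. Then $u_e=0$ on all lines parallel to $e$ that miss $\overline B_1$. For \eqref{eq:q} this is impossible.

For \eqref{eq:k}, we have $u_e\le0$ in $\{x\cdot e>1\}$, $u_e\ge0$ in $\{x\cdot e<-1\}$, and $Lu_e=0$. By the strong maximum principle, $u_e=0$ in both half-spaces. So the restrictions of $u$ to these half-spaces extend to entire convex solutions $u^\pm$ that are constant along $e$. They agree with $u$ outside the cylinder $\overline B_1+\R e$. The maximum principle in $e^\perp$ gives $u^+=u^-$, and we take $\tilde u=u^+$.
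\end{proof}

We also need the exterior Liouville theorem for solutions with bounded Hessian.

\begin{thm}[Theorem 2.1 and Lemma 2.1 in \cite{LLY}]\label{thm:LLY}
Let $n\ge3$, and let $u$ be a smooth solution of $\mathcal F(\nabla^2u)=0$ outside a ball, where $\mathcal F$ is concave and uniformly elliptic. If $\nabla^2u$ is bounded, then there is a quadratic polynomial $q$ such that $\nabla^2u\to\nabla^2q$ and $u-q=O(|x|^{2-n})$ as $|x|\to\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
By scaling we may take $R=1$.

\emph{Case 1: equation \eqref{eq:k}.} By Lemma \ref{lem:fill} and Theorem \ref{thm:C2}, $\nabla^2u$ is bounded near infinity. Its values there lie in a compact subset of the G{\aa}rding cone, on which $\sigma_k^{1/k}$ is concave and elliptic. Let $\mathcal N$ be a compact neighborhood of this subset in the cone, and let $\mathcal F$ be the infimum of the tangent affine functions of $\sigma_k^{1/k}-1$ at the points of $\mathcal N$. Then $\mathcal F$ is concave and uniformly elliptic, and it equals $\sigma_k^{1/k}-1$ on $\mathcal N$. Theorem \ref{thm:LLY} gives the conclusion.

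\emph{Case 2: equation \eqref{eq:q}.} Denote the solution by $v$, and let $k=n-l$. By Lemma \ref{lem:fill} we may assume that $v$ is smooth with $\nabla^2v>0$ in $\R^n$, and that it solves \eqref{eq:q} outside a compact set. Then $\nabla v$ is a diffeomorphism onto an open convex set $\om$, and $u=v^*$ is smooth in $\om$ with $|\nabla u|\to\infty$ at $\pa\om$; see \cite[Theorem 26.5]{Ro}.

Outside a compact subset of $\om$, the function $u$ solves \eqref{eq:k}. By Theorem \ref{thm:C2}, $\om=\R^n$. By Case 1, $u=q+O(|x|^{2-n})$ for a convex quadratic solution $q$ of \eqref{eq:k}. Since $v$ is finite everywhere, $u$ is superlinear, and so $\nabla^2q>0$.

For large $|y|$, the suprema defining $v(y)=u^*(y)$ and $q^*(y)$ are both attained at points with $|x|\ge c|y|$. Hence $|v(y)-q^*(y)|\le C|y|^{2-n}$. As $q^*$ is a convex quadratic solution of \eqref{eq:q}, the theorem is proved.
\end{proof}

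\end{document}
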